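\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\obdim}{obdim}
\DeclareMathOperator{\updim}{updim}
\DeclareMathOperator{\actdim}{actdim}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
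\DeclareMathOperator{\Fc}{Fc}

\title{Hyperbolic groups with small obstructor dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the obstructor dimension of a group with a finite classifying space is at most twice its cohomological dimension over the field with two elements.

We then construct torsion-free hyperbolic groups whose obstructor dimension is an arbitrarily small fraction of their integral cohomological dimension. In particular, the obstructor dimension and the uniformly proper dimension of Bestvina, Kapovich and Kleiner do not agree, not even up to a multiplicative constant.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{BKK} Bestvina, Kapovich and Kleiner attached three numbers to a finitely generated group $\Gamma$:
\begin{enumerate}
\item The action dimension $\actdim(\Gamma)$ is the least dimension of a contractible manifold with a properly discontinuous action of $\Gamma$.
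\item The uniformly proper dimension $\updim(\Gamma)$ is its coarse counterpart, in which the action is replaced by a coarse embedding, see Definition \ref{def-updim}.
\item The obstructor dimension $\obdim(\Gamma)$ measures van Kampen's embedding obstruction at infinity of $\Gamma$, see Definition \ref{def-obdim}.
\end{enumerate}
The last two numbers are quasi-isometry invariants. For a torsion-free group $\Gamma$ of geometric dimension $\gdim(\Gamma)$ they proved the inequalities
\begin{equation}\label{chain}
\obdim(\Gamma)\le \updim(\Gamma)\le \actdim(\Gamma)\le 2\gdim(\Gamma)\, .
\end{equation}
The question whether the first inequality is always an equality goes back to the same paper. It asks whether van Kampen's obstruction determines the dimension of the manifolds into which a group coarsely embeds. We answer it in the negative, and we show that the obstructor dimension can even be much smaller than the cohomological dimension $\cd(\Gamma)$.

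For a field $k$ let $\cd_{k}(\Gamma)$ denote the cohomological dimension of $\Gamma$ over $k$. In Section \ref{sec-bounds} we compare the two coarse invariants above with cohomological dimensions for different coefficients.

\begin{theorem}[Theorems \ref{thm-upper} and \ref{thm-lower}]\label{thm-intro-bounds}
If $\Gamma$ has a finite classifying space, then
\[\obdim(\Gamma)\le 2\cd_{\F_{2}}(\Gamma)\qquad\text{and}\qquad \cd(\Gamma)\le \updim(\Gamma)\, .\]
\end{theorem}

Sections \ref{sec-complexes} and \ref{sec-groups} provide groups for which these two bounds are far apart. This gives our main result.

\begin{theorem}\label{thm-main}
For every integer $t\ge 1$ there exists a torsion-free word hyperbolic group $\Gamma_{t}$ with
\[\obdim(\Gamma_{t})\le 2\cdot 7^{t}\qquad\text{and}\qquad \updim(\Gamma_{t})\ge\cd(\Gamma_{t})\ge \tfrac{3}{7}(8^{t}-1)\, .\]
\end{theorem}

\begin{kor}\label{kor-main}
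For $t\ge 12$ we have $\obdim(\Gamma_{t})<\cd(\Gamma_{t})\le\updim(\Gamma_{t})$. On the class of torsion-free hyperbolic groups none of the invariants $\cd$, $\gdim$, $\updim$ and $\actdim$ is bounded above by a linear function of $\obdim$.
\end{kor}

\begin{rem}
We explain the relation with earlier work.

It is known that the second inequality in \eqref{chain} can be strict. A Baumslag--Solitar group with $\obdim=\updim=3$ and $\actdim=4$ appears in \cite{BKK}, and Schreve \cite{Sch} gave examples in higher dimensions. Yoon \cite{Yoon} refined the obstructor dimension by allowing non-compact obstructors, see also Davis--Le--Schreve \cite{DLS} and Remark \ref{rem-coarse-vk}. For right-angled Artin groups Avramidi--Davis--Okun--Schreve \cite{ADOS} showed that the obstruction in the top degree is governed by mod $2$ homology. The first inequality of Theorem \ref{thm-intro-bounds} is a statement of this kind for arbitrary degrees and groups. We are not aware of an earlier example of a group with a finite classifying space and $\obdim<\cd$.

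Groups whose cohomological dimension depends on the coefficients were constructed by Bestvina--Mess \cite{BM}, Dranishnikov \cite{Dra} and Dicks--Leary \cite{DL}. Their basic examples have the dimensions $2$ and $3$. Because of the factor $2$ in Theorem \ref{thm-intro-bounds}, neither these groups nor their products suffice for our purpose. We amplify the dependence on the coefficients by iterating the composition of simplicial complexes studied by Ayzenberg \cite{Ayz}. Iterated composition is a familiar way to separate complexity measures of Boolean functions, see Nisan--Szegedy \cite{NS}. In order to pass from simplicial complexes to groups we use the simplicial non-positive curvature of Januszkiewicz--\'Swi\k{a}tkowski \cite{JS}.
\end{rem}

\section{Coarse embeddings and cohomological dimension}\label{sec-bounds}

In Section \ref{sec-defs} we recall the definitions from \cite{BKK}. The two inequalities of Theorem \ref{thm-intro-bounds} are shown in Sections \ref{sec-upper} and \ref{sec-lower}.

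Throughout, $\Gamma$ is a non-trivial group with a finite classifying space. We choose this space to be a simplicial complex and let $X$ be its universal covering. We equip $X$ with the path metric in which all simplices are regular Euclidean of edge length $1$. Then $X$ is proper and uniformly contractible, and the orbit maps $\Gamma\to X$ are quasi-isometries. For the trivial group Theorem \ref{thm-intro-bounds} is obvious.

\subsection{Definitions and basic properties}\label{sec-defs}

Let $Y$ be a CW-complex with an involution $T$ which freely permutes the cells. By $w$ in $H^{1}(Y/T;\F_{2})$ we denote the class of the double covering $Y\to Y/T$. It is natural with respect to equivariant continuous maps.

For a simplicial complex $L$ we let $L^{\times}$ be the union of the cells $\sigma\times\tau$ of $L\times L$ for all pairs of disjoint simplices $\sigma,\tau$. It carries the involution $T$ which interchanges the factors. The notion of an $m$-obstructor complex is introduced in \cite[Def.\,4]{BKK}. We will only use the following two properties:
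\begin{enumerate}
\item An $m$-obstructor complex $L$ is finite, and $w^{m}\neq 0$ in $H^{m}(L^{\times}/T;\F_{2})$, see \cite[Sec.\,2.1]{BKK}.
\item The simplicial cone over an $m$-obstructor complex is an $(m+1)$-obstructor complex. This is the Cone Lemma of \cite[Sec.\,2.2]{BKK}.
\end{enumerate}

We set $\cone(L):=(L\times[0,\infty))/(L\times\{0\})$. A proper map $h$ from $\cone(L)$ to a metric space is called expanding if for every $R>0$ there is an $a>0$ such that $h(\sigma\times[a,\infty))$ and $h(\tau\times[a,\infty))$ have distance greater than $R$ for all disjoint simplices $\sigma,\tau$ of $L$. The same definition applies to maps on the vertex set of a triangulation of $\cone(L)$ in which the cones over the simplices of $L$ are subcomplexes. This vertex set is given the edge path metric.

\begin{ddd}[{\cite[Def.\,10]{BKK}}]\label{def-obdim}
The obstructor dimension is $0$ for finite groups and $1$ for two-ended groups. Otherwise $\obdim(\Gamma)$ is the supremum of the numbers $m+2$ such that for some $m$-obstructor complex $L$ and some triangulation as above there is a proper, Lipschitz and expanding map $\cone(L)^{(0)}\to\Gamma$.
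\end{ddd}

As explained in the remark following this definition in \cite{BKK}, such a map gives rise to a continuous, proper and expanding map $\cone(L)\to X$.

A map $g$ between metric spaces is called uniformly proper if $d(g(x),g(y))\ge \phi(d(x,y))$ for some function $\phi$ which tends to infinity.

\begin{ddd}[{\cite[Sec.\,3]{BKK}}]\label{def-updim}
$\updim(\Gamma)$ is the least $n$ for which the following data exist:
\begin{enumerate}
\item a contractible $n$-manifold $W$ with a proper metric,
\item a Lipschitz and uniformly proper map $g\colon\Gamma\to W$,
\item\label{item-rho} a function $\rho$ such that every ball of radius $r$ centered in $g(\Gamma)$ is contractible in the concentric ball of radius $\rho(r)$.
\end{enumerate}
\end{ddd}

\subsection{An upper bound for the obstructor dimension}\label{sec-upper}

In this section we compress the mod $2$ chain complex of $X$ into low degrees by a chain map which moves supports only a bounded distance. In general this chain map is not induced by a map of spaces. We therefore need the classical description of the powers of $w$ in terms of chains. For a similar use of chain maps in van Kampen's theory we refer to \cite{GPPTW}. All chains in this section have coefficients in $\F_{2}$, and $\epsilon$ denotes the augmentation.

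Let $Y$ and $T$ be as in Section \ref{sec-defs}.

\begin{ddd}
A Smith sequence of length $m$ in $Y$ is a family of cellular chains $y_{j}$ in $C_{j}(Y)$ for $0\le j\le m$ such that $\epsilon(y_{0})=1$ and $\partial y_{j}=(1+T)y_{j-1}$ for $1\le j\le m$.
\end{ddd}

\begin{lem}\label{lem-smith}\mbox{}
\begin{enumerate}
\item If $w^{m}\neq0$, then $Y$ admits a Smith sequence of length $m$.
\item For every Smith sequence of length $m$ the chain $(1+T)y_{m}$ is a non-zero cycle.
\end{enumerate}
\end{lem}

\begin{proof}
We have the exact sequence of chain complexes
\[0\to C_{*}(Y/T)\xrightarrow{\tr}C_{*}(Y)\xrightarrow{q}C_{*}(Y/T)\to0\]
with $\tr\circ q=1+T$. Its connecting homomorphism is the cap product with $w$.

If $w^{m}\neq 0$, then we can choose $y_{m}$ such that $q(y_{m})$ is a cycle on which $w^{m}$ evaluates to $1$. By exactness we successively find $y_{m-1},\dots,y_{0}$ with $\partial y_{j}=(1+T)y_{j-1}$. For any family of chains satisfying these equations the $q(y_{j})$ are cycles with $[q(y_{j-1})]=w\cap[q(y_{j})]$, and therefore
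\[\epsilon(y_{0})=\langle w^{m},[q(y_{m})]\rangle\, .\]
This shows the first assertion. It also shows that for a Smith sequence the cycle $q(y_{m})$ is non-zero. The second assertion follows since $\tr$ is an injective chain map.
\end{proof}

We set $d:=\cd_{\F_{2}}(\Gamma)$. Since $\Gamma$ is infinite we have $d\ge1$. For $R\ge0$ we let $X^{\times}_{R}$ be the subcomplex of $X^{\times}$ of those cells $\sigma\times\tau$ for which $\sigma$ and $\tau$ have distance greater than $R$.

\begin{prop}\label{prop-vanishing}
There exists an $R\ge 0$ such that $w^{2d}=0$ in $H^{2d}(X^{\times}_{R}/T;\F_{2})$.
\end{prop}

\begin{proof}
The complex $C_{*}:=C_{*}(X)$ is a free resolution of $\F_{2}$ over $\F_{2}[\Gamma]$. By the definition of $d$ the module $\partial(C_{d})$ is projective \cite[Lem.\,VIII.2.1]{Brown}. We can therefore choose a decomposition of $\F_{2}[\Gamma]$-modules
\[C_{d}=\ker(\partial)\oplus P_{d}\, .\]
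We set $P_{j}:=C_{j}$ for $j<d$ and $P_{j}:=0$ for $j>d$. Then $P_{*}$ is a subcomplex of $C_{*}$, and $\partial$ is injective on $P_{d}$. We define $\pi\colon C_{*}\to P_{*}$ as the identity in degrees less than $d$, and as the projection along $\ker(\partial)$ in degree $d$. This is an equivariant chain map which preserves the augmentation.

Since $X$ has finitely many orbits of simplices, there is an $r$ such that for every simplex $\sigma$ all simplices appearing in $\pi(\sigma)$ lie in the $r$-neighbourhood of $\sigma$. We set $R:=2r$. Under the identification $C_{*}(X\times X)\cong C_{*}\otimes C_{*}$ the map $\pi\otimes\pi$ restricts to a chain map
\[C_{*}(X^{\times}_{R})\to C_{*}(X^{\times})\cap(P_{*}\otimes P_{*})\]
which commutes with $T$ and with the augmentation.

Assume that $w^{2d}\neq0$ on $X^{\times}_{R}/T$. By Lemma \ref{lem-smith} there is a Smith sequence of length $2d$ in $X^{\times}_{R}$. Its image under $\pi\otimes \pi$ is a Smith sequence $(z_{j})_{j}$ in $X^{\times}$. Again by Lemma \ref{lem-smith}, the chain $u:=(1+T)z_{2d}$ is a non-zero cycle in
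\[(P_{*}\otimes P_{*})_{2d}=P_{d}\otimes P_{d}\, .\]
The component of $\partial u$ in $P_{d-1}\otimes P_{d}$ is $(\partial\otimes\id)(u)$. Since $\partial\otimes\id$ is injective on $P_{d}\otimes P_{d}$ we get $u=0$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm-upper}
We have $\obdim(\Gamma)\le2\cd_{\F_{2}}(\Gamma)$.
\end{theorem}

\begin{proof}
For two-ended groups this follows from $d\ge1$. Otherwise let $L$ be an $m$-obstructor complex and $h\colon\cone(L)\to X$ be continuous, proper and expanding. We must show that $m+2\le 2d$.

Let $R$ be as in Proposition \ref{prop-vanishing}. We choose $a$ such that $h(\sigma\times[a,\infty))$ and $h(\tau\times[a,\infty))$ have distance greater than $R+2$ for all disjoint simplices $\sigma,\tau$ of $L$. Since $h$ is proper we can then choose $b>a$ such that $h(L\times\{b\})$ and $h(L\times[0,a])$ have distance greater than $R+2$.

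We identify the simplicial cone $cL$ with $(L\times[0,b])/(L\times\{0\})$. Given two disjoint simplices of $cL$, one of them has the form $\tau\times\{b\}$. The other one is the cone point, or it is contained in the cone over a simplex of $L$ disjoint from $\tau$. Hence their images under $h$ have distance greater than $R+2$. Since the simplices of $X$ have diameter at most $1$, the map $h\times h$ restricts to an equivariant map
\[(cL)^{\times}\to X^{\times}_{R}\, .\]
By the Cone Lemma we have $w^{m+1}\neq0$ on $(cL)^{\times}/T$, and therefore also on $X^{\times}_{R}/T$. Proposition \ref{prop-vanishing} now implies that $m+1<2d$.
\end{proof}

\begin{rem}\label{rem-coarse-vk}
The bound is attained by products of non-abelian free groups \cite{BKK}.

Note that Proposition \ref{prop-vanishing} is a statement about $X$ itself and does not refer to cones over finite complexes. It therefore limits every lower bound for $\updim(\Gamma)$ which is obtained by pulling back powers of $w$ along coarse embeddings into $X$. This includes the coarse van Kampen obstruction used in \cite{Yoon} and \cite{DLS}.
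\end{rem}

\subsection{A lower bound for the uniformly proper dimension}\label{sec-lower}

The following result is a variant of the standard argument for the coarse invariance of the cohomological dimension, compare Gersten \cite{Ger}. We include the proof for completeness.

\begin{theorem}\label{thm-lower}
We have $\cd(\Gamma)\le\updim(\Gamma)$.
\end{theorem}

\begin{proof}
Let $W$, $g$ and $n$ be as in Definition \ref{def-updim}. By \cite[Prop.\,VIII.6.7 and VIII.7.5]{Brown} it suffices to show that $H^{j}_{c}(X;\Z)=0$ for $j>n$.

We compose $g$ with a quasi-inverse of an orbit map and get a map $X^{(0)}\to g(\Gamma)$. Using Condition \ref{def-updim}.\ref{item-rho} we extend it over the skeleta to a continuous map $G\colon X\to W$ such that the images of the simplices have uniformly bounded diameter. Then $G$ is again uniformly proper.

The subspace $G(X)$ of $W$ has covering dimension at most $n$. It thus has a locally finite covering by non-empty open subsets of diameter at most $1$ whose nerve $N$ has dimension at most $n$. A partition of unity gives a map $\kappa\colon G(X)\to N$. For every member $U$ of the covering we choose a vertex $x_{U}$ of $X$ at distance at most $1$ from a point of $G^{-1}(U)$. Since $G$ is uniformly proper, the sets $G^{-1}(U)$ have uniformly bounded diameter. In particular, the distance between $x_{U}$ and $x_{U'}$ is uniformly bounded if $U$ meets $U'$. By the uniform contractibility of $X$ the assignment $U\mapsto x_{U}$ extends to a cellular map $\lambda\colon N\to X$ such that the images of the simplices have uniformly bounded diameter.

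The composition $\lambda\circ\kappa\circ G\colon X\to X$ takes values in $X^{(n)}$ and has bounded distance from the identity. Using uniform contractibility once more, it is properly homotopic to the identity. Consequently the identity of $H^{j}_{c}(X;\Z)$ factorizes over $H^{j}_{c}(X^{(n)};\Z)$, and this group vanishes for $j>n$.
\end{proof}

\section{Compositions of simplicial complexes}\label{sec-complexes}

In this section we construct finite simplicial complexes which have mod $3$ homology in a high degree, while the mod $2$ homology of all their links is confined to much lower degrees.

\subsection{The homology of a composition}

By a complex on a finite set $V$ we mean a collection $K$ of subsets of $V$ which is closed under taking subsets. We allow $K$ to be empty, and we do not require that it contains all one-element subsets.

Let $k$ be a field. We let $S(K)$ be the augmented simplicial chain complex of $K$ over $k$, graded such that a member $\sigma$ of $K$ sits in degree $|\sigma|$. For its homology we write
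\[h_{j}(K;k):=H_{j}(S(K))=\tilde H_{j-1}(K;k)\, .\]
In particular, $h_{*}(\{\emptyset\};k)$ is $k$ in degree $0$. If $V$ is non-empty, then the chain complex $S(2^{V})$ of the full simplex is acyclic.

Let $K$ be a complex on $V$, and for every $v$ in $V$ let $J_{v}$ be a complex on a finite set $W_{v}$.

\begin{ddd}
The composition $K((J_{v})_{v\in V})$ is the complex on $\bigsqcup_{v\in V}W_{v}$ of those subsets $\bigsqcup_{v\in V}\sigma_{v}$ for which $\{v\in V\mid\sigma_{v}\notin J_{v}\}$ belongs to $K$. If all $J_{v}$ are copies of one complex $J$, then we write $K(J)$.
\end{ddd}

The next lemma is the homological form of a result of Ayzenberg \cite{Ayz}. We give a direct argument which includes the degenerate cases needed below.

\begin{lem}\label{lem-kuenneth}
If all the sets $W_{v}$ are non-empty, then we have an isomorphism of graded vector spaces
\[h_{*}\big(K((J_{v})_{v\in V});k\big)\cong h_{*}(K;k)\otimes\bigotimes_{v\in V}h_{*}(J_{v};k)\, .\]
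\end{lem}

\begin{proof}
For a family of pairs $(E_{v},A_{v})_{v\in V}$ of a chain complex and a subcomplex we define the subcomplex
\[Z:=\sum_{\tau\in K}\Big(\bigotimes_{v\in\tau}E_{v}\otimes\bigotimes_{v\notin\tau}A_{v}\Big)\]
of $\bigotimes_{v\in V}E_{v}$. This construction commutes with direct sums in each pair separately. For $(E_{v},A_{v})=(S(2^{W_{v}}),S(J_{v}))$ it yields the chain complex of the composition. Let $I$ be the chain complex of the full simplex on one element, with its subcomplex $k$ in degree $0$. If all pairs are equal to $(I,k)$, then the construction yields $S(K)$.

We claim that every pair $(E,A)$ with $E$ acyclic has a decomposition
\begin{equation}\label{eq-decomp}
(E,A)\cong(E',E')\oplus(E'',0)\oplus(I\otimes H,k\otimes H)\, ,
\end{equation}
where $E'$ and $E''$ are acyclic, and $H$ is the homology of $A$ with the zero differential. We use that acyclic complexes of vector spaces are injective objects in the category of chain complexes. We write $A=H\oplus E'$ with $E'$ acyclic and extend the projection $A\to E'$ to a chain map $E\to E'$. Its kernel $F$ is acyclic and contains $H$. We choose a linear map $s\colon H\to F$ of degree $1$ with $\partial\circ s=\id_{H}$. Then $H\oplus s(H)$ is a subcomplex of $F$ isomorphic to $I\otimes H$. It is acyclic and hence has a complement $E''$ in $F$. This proves the claim.

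We apply \eqref{eq-decomp} to all pairs $(S(2^{W_{v}}),S(J_{v}))$ and expand $Z$ accordingly. A summand in which some pair has the form $(E',E')$ or $(E'',0)$ is the tensor product of $E'$ or $E''$ with another chain complex, and it is therefore acyclic. The only remaining summand is isomorphic to $S(K)\otimes\bigotimes_{v\in V}h_{*}(J_{v};k)$.
\end{proof}

\subsection{The homological degree}

Let $K$ be a non-empty complex on $V$. For disjoint subsets $A$ and $B$ of $V$ we define the complex
\[K[A,B]:=\{\sigma\subseteq B\mid A\cup\sigma\in K\}\]
on $B$. For example, the link of a member $\sigma$ of $K$ is $\lk_{K}(\sigma)=K[\sigma,V\setminus\sigma]$.

\begin{ddd}
The homological degree $\deg_{k}(K)$ is the maximum of the cardinalities $|B|$ over all pairs of disjoint subsets $A,B$ of $V$ with $h_{*}(K[A,B];k)\neq0$.
\end{ddd}

Since $S(K[A,B])$ vanishes in degrees greater than $|B|$, for every $\sigma$ in $K$ we have
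\begin{equation}\label{eq-links}
h_{j}(\lk_{K}(\sigma);k)=0\qquad\text{for } j>\deg_{k}(K)\, .
\end{equation}

Let $J$ be a second non-empty complex.

\begin{lem}\label{lem-degree}
We have $\deg_{k}(K(J))\le\deg_{k}(K)\cdot\deg_{k}(J)$.
\end{lem}

\begin{proof}
We consider disjoint subsets $A=\bigsqcup_{v}A_{v}$ and $B=\bigsqcup_{v}B_{v}$ of the underlying set of $K(J)$ and define
\[B':=\{v\in V\mid B_{v}\neq\emptyset\}\, ,\qquad A':=\{v\in V\setminus B'\mid A_{v}\notin J\}\, .\]
By an inspection of the definitions, $K(J)[A,B]$ is the composition of $K[A',B']$ with the family $(J[A_{v},B_{v}])_{v\in B'}$. Assume that its homology is non-trivial. By Lemma \ref{lem-kuenneth} the same is then true for $K[A',B']$, and for $J[A_{v},B_{v}]$ for all $v$ in $B'$. Hence $|B'|\le\deg_{k}(K)$, and $|B_{v}|\le\deg_{k}(J)$ for all $v$ in $B'$.
\end{proof}

\begin{ex}\label{ex-moore}
We let $M$ be the complex on the eight-element set $\{0,1,2,a,b,c,d,e\}$ generated by the triangles
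\begin{gather*}
a01,\ a12,\ b20,\ b01,\ c12,\ c20,\ d01,\ d12,\ e20,\\
ab2,\ bc1,\ cd0,\ de2,\ ea0,\qquad abc,\ acd,\ ade\, .
\end{gather*}
It is obtained from a triangulated $9$-gon with the interior vertices $a,\dots,e$ by wrapping the boundary three times around the cycle $012$. Consequently $h_{*}(M;\F_{2})=0$ and $h_{3}(M;\F_{3})\neq0$. The only pair $(A,B)$ with $|B|=8$ gives $M[A,B]=M$. It follows that $\deg_{\F_{2}}(M)\le7$.
\end{ex}

We define the complexes $K_{t}$ for $t\ge 1$ by $K_{1}:=M$ and $K_{t+1}:=M(K_{t})$. Furthermore we set $n_{t}:=\frac{3}{7}(8^{t}-1)$.

\begin{prop}\label{prop-Kt}
We have $\deg_{\F_{2}}(K_{t})\le7^{t}$ and $h_{n_{t}}(K_{t};\F_{3})\neq0$.
\end{prop}

\begin{proof}
We argue by induction starting from Example \ref{ex-moore}. The first assertion follows from Lemma \ref{lem-degree}. The second follows from Lemma \ref{lem-kuenneth} since $n_{1}=3$ and $n_{t+1}=3+8n_{t}$.
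\end{proof}

\section{Construction of the groups}\label{sec-groups}

In Section \ref{sec-large} we collect the results on simplicial non-positive curvature which we need. In Section \ref{sec-realization} we associate a hyperbolic group to a complex, and in Section \ref{sec-proof} we apply this to the complexes $K_{t}$.

\subsection{Large complexes}\label{sec-large}

A simplicial complex is called $7$-large if it is flag and every cycle of length $4$, $5$ or $6$ in its $1$-skeleton has a diagonal. The universal covering of a connected $7$-large complex is $7$-systolic in the sense of \cite{JS}. We use the following two results.

\begin{theorem}[{\cite[Thm.\,2.1 and Thm.\,4.1]{JS}}]\label{thm-JS1}
A finite, connected and $7$-large simplicial complex is aspherical, and its fundamental group is word hyperbolic.
\end{theorem}

Let $V$ be a set with $n\ge2$ elements, and let $q\ge2$ be an integer.

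\begin{theorem}[{\cite[Sec.\,19]{JS}, \cite[Sec.\,3]{ABJLMS}}]\label{thm-JS2}
There exists a non-empty, finite and $7$-large simplicial complex $D$ together with a map from its vertices to $V$, called the type, with the following properties:
\begin{enumerate}
\item The vertices of every simplex have distinct types.
\item Every simplex is contained in a simplex with $n$ vertices.
\item Every simplex with $n-1$ vertices is contained in exactly $q$ simplices with $n$ vertices.
\end{enumerate}
\end{theorem}

In the references $D$ appears as a finite development of a simplex of finite groups with vertex set $V$. The group of the top-dimensional face is trivial, and the groups of the faces of codimension one are chosen to have order $q$. The simplices of $D$ with $n$ and $n-1$ vertices will be called chambers and panels, respectively. The cotype of a simplex is the set of elements of $V$ which are not the type of one of its vertices.

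Let $D$ be any $7$-large complex and $\cP$ be a set of non-empty simplices of $D$. We let $\Fc(\cP)$ be the simplicial complex with vertex set $\cP$ in which a finite subset spans a simplex if the union of its members is a simplex of $D$. The following lemma is due to Haglund, see the appendix of \cite{JSbil}.

\begin{lem}\label{lem-face}
$\Fc(\cP)$ is $7$-large.
\end{lem}

\begin{proof}
The complex $\Fc(\cP)$ is flag since $D$ is flag. For non-empty simplices $s,s'$ of $D$ we write $s\sim s'$ if $s\cup s'$ is a simplex. We call a sequence $s_{1},\dots,s_{l}$ of non-empty simplices of $D$ with $4\le l\le6$ bad if $s_{i}\sim s_{j}$ holds precisely for $i-j\equiv 0,\pm1$ modulo $l$. It suffices to show that there is no bad sequence.

Otherwise we choose a bad sequence for which $\sum_{i}|s_{i}|$ is minimal. Since $D$ is $7$-large, not all of its members are vertices. We can therefore assume that $s_{1}=s'\cup s''$ for non-empty proper faces $s'$ and $s''$. Since $s_{1}\not\sim s_{3}$ and $D$ is flag, we can further assume that $s'\not\sim s_{3}$. We have $s'\sim s_{2}$ and $s'\sim s_{l}$. Let $j$ be the least index with $j\ge4$ and $s'\sim s_{j}$. Then $s',s_{2},\dots,s_{j}$ is a bad sequence, in contradiction to minimality.
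\end{proof}

\subsection{The group associated to a complex}\label{sec-realization}

Let $K$ be a non-empty complex on a set $V$ with $n\ge2$ elements, and assume that $V\notin K$.

\begin{theorem}\label{thm-realization}
If $h_{j}(K;k_{0})\neq0$ for some field $k_{0}$ and some $j\ge1$, then there exists a word hyperbolic group $\Gamma$ with a finite classifying space such that
\[H_{j}(\Gamma;k_{0})\neq0\qquad\text{and}\qquad\cd_{k}(\Gamma)\le\deg_{k}(K)\ \text{ for every field $k$}\, .\]
\end{theorem}

\begin{proof}
We choose $D$ as in Theorem \ref{thm-JS2} with $q:=n+1$. We let $\cP$ be the set of simplices of $D$ whose cotype belongs to $K$, ordered by inclusion, and we let $Y$ be the order complex of $\cP$. By Lemma \ref{lem-class} below, some component $Y'$ of $Y$ satisfies $H_{j}(Y';k_{0})\neq0$. Lemmas \ref{lem-aspherical} and \ref{lem-dimension} show that $\Gamma:=\pi_{1}(Y')$ has the required properties.
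\end{proof}

We keep the notation of this proof. Note that $\cP$ contains all chambers and is closed under passing to larger simplices of $D$.

\begin{lem}\label{lem-aspherical}
Every component of $Y$ is aspherical with word hyperbolic fundamental group.
\end{lem}

\begin{proof}
Taking unions defines an order-preserving map from the poset of non-empty simplices of $\Fc(\cP)$ to $\cP$. For $s$ in $\cP$ the preimage of $\cP_{\le s}$ is the poset of all non-empty subsets of $\cP_{\le s}$, which is contractible. By Quillen's fibre lemma \cite[Prop.\,1.6]{Qui} we get a homotopy equivalence $\Fc(\cP)\simeq Y$. We now apply Lemma \ref{lem-face} and Theorem \ref{thm-JS1}.
\end{proof}

We filter $Y$ by the subcomplexes
\[\emptyset=Y_{0}\subseteq Y_{1}\subseteq\dots\subseteq Y_{n}=Y\, ,\]
where $Y_{i}$ is the order complex of the poset of members of $\cP$ with at most $i$ vertices. Then $Y_{i}$ is obtained from $Y_{i-1}$ by attaching the cones $|\cP_{\le s}|$ along their bases $|\cP_{<s}|$ for all $s$ in $\cP$ with $i$ vertices.

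Let $\sigma(s)$ denote the cotype of $s$. We send a member $s'$ of $\cP_{<s}$ to the set of types of the vertices in $s\setminus s'$. This is an order-reversing bijection between $\cP_{<s}$ and the poset of non-empty members of $\lk_{K}(\sigma(s))$. For every field $k$ we thus have
\begin{equation}\label{eq-cones}
H_{*}(|\cP_{\le s}|,|\cP_{<s}|;k)\cong h_{*}(\lk_{K}(\sigma(s));k)\, .
\end{equation}

\begin{lem}\label{lem-dimension}
For every local system $\cM$ of $k$-vector spaces on $Y$ we have $H^{l}(Y;\cM)=0$ for $l>\deg_{k}(K)$.
\end{lem}

\begin{proof}
The local system is trivial on each cone $|\cP_{\le s}|$. By excision and \eqref{eq-cones} we get
\[H^{l}(Y_{i},Y_{i-1};\cM)\cong\bigoplus_{s\in\cP,\ |s|=i}\Hom_{k}\big(h_{l}(\lk_{K}(\sigma(s));k),\cM_{s}\big)\, .\]
For $l>\deg_{k}(K)$ this group vanishes by \eqref{eq-links}. The assertion follows by induction on $i$.
\end{proof}

\begin{lem}\label{lem-class}
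We have $H_{j}(Y;k_{0})\neq0$.
\end{lem}

\begin{proof}
Every chamber of $D$ has $n$ panels, and every panel lies in $n+1$ chambers. So there are more chambers than panels. Hence there is a non-zero $k_{0}$-valued function $z$ on the chambers such that
\begin{equation}\label{eq-balanced}
\sum_{c\supseteq s}z(c)=0
\end{equation}
for every panel $s$. Then \eqref{eq-balanced} holds for every simplex $s$ which is not a chamber. Indeed, if $v$ belongs to the cotype of $s$, then we can group the chambers containing $s$ according to their panel of cotype $\{v\}$, and each of these panels contains $s$.

We consider $K$ as a poset with the least element $\emptyset$. Its order complex $\Delta(K)$ is the cone over the order complex $\Delta(K\setminus\{\emptyset\})$. By assumption we can choose a $j$-chain $\zeta$ of $\Delta(K)$ which represents a non-zero class in
\[H_{j}\big(\Delta(K),\Delta(K\setminus\{\emptyset\});k_{0}\big)\cong h_{j}(K;k_{0})\, .\]
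For a chamber $c$ we let $\iota_{c}\colon\Delta(K)\to|\cP_{\le c}|$ be the simplicial isomorphism which sends $\sigma$ to the face of $c$ of cotype $\sigma$. We define the chain
\[\xi:=\sum_{c}z(c)\,\iota_{c,*}(\zeta)\]
of $Y$.

The chain $\partial\zeta$ is a linear combination of simplices $\theta=(\sigma_{1}\subset\dots\subset\sigma_{j})$ with $\sigma_{1}\neq\emptyset$. The oriented simplex $\iota_{c,*}(\theta)$ only depends on the face $\iota_{c}(\sigma_{1})$, and this face is not a chamber. By \eqref{eq-balanced} we get $\sum_{c}z(c)\,\iota_{c,*}(\theta)=0$. Therefore $\xi$ is a cycle. Its image in
\[H_{j}(Y,Y_{n-1};k_{0})\cong\bigoplus_{c}h_{j}(K;k_{0})\]
is the family $(z(c)[\zeta])_{c}$, which is non-zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}\label{sec-proof}

By Proposition \ref{prop-Kt} we have $h_{n_{t}}(K_{t};\F_{3})\neq0$. In particular, $K_{t}$ is neither empty nor the full simplex. We can therefore apply Theorem \ref{thm-realization} with $K:=K_{t}$, $k_{0}:=\F_{3}$ and $j:=n_{t}$. We get a word hyperbolic group $\Gamma_{t}$ which has a finite classifying space, and is hence torsion-free, such that
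\[\cd(\Gamma_{t})\ge n_{t}\qquad\text{and}\qquad\cd_{\F_{2}}(\Gamma_{t})\le\deg_{\F_{2}}(K_{t})\le7^{t}\, .\]
Theorems \ref{thm-upper} and \ref{thm-lower} now give
\[\obdim(\Gamma_{t})\le2\cdot7^{t}\qquad\text{and}\qquad\updim(\Gamma_{t})\ge\cd(\Gamma_{t})\ge\tfrac{3}{7}(8^{t}-1)\, .\]
This proves Theorem \ref{thm-main}.

The quotient $n_{t}/(2\cdot7^{t})$ increases with $t$, exceeds $1$ for $t=12$, and tends to infinity. Together with $\cd\le\gdim$ and \eqref{chain} this implies Corollary \ref{kor-main}.

\begin{rem}
Since $n_{t}\ge3\cdot8^{t-1}$, our examples satisfy
\[\obdim(\Gamma_{t})\le6\,\cd(\Gamma_{t})^{\alpha}\qquad\text{with}\qquad\alpha:=\frac{\log7}{\log8}<1\, .\]
We do not know whether the cohomological dimension of a group with a finite classifying space is bounded by some non-linear function of its obstructor dimension.
\end{rem}

\end{document}
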